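# A short proof of the Micheli–Papikian theorem on semifields of order $q^9$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Micheli and Papikian used Drinfeld modules to construct, for every prime power $q$, semifields of order $q^9$ with nuclear parameters $(9;3,1,3;1)$. We prove their theorem in full, including the nuclear parameters, by linear algebra in a three-dimensional space. The key step is one identity, which turns a zero divisor into an invariant line of an irreducible semilinear map. We also show that their second family of order $q^9$ is contained in the first up to equivalence, which they left open.

## 1. Introduction

Let $W$ be a finite-dimensional $\mathbb F_q$-space. A *semifield code* on $W$ is an $\mathbb F_q$-subspace $M\subseteq\operatorname{End}_{\mathbb F_q}(W)$ with $\dim M=\dim W$ whose nonzero elements are invertible. These are the spread sets of finite semifields.

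Choose $0\ne X\in M$ and put $\mathcal C=MX^{-1}$. Inside $\operatorname{End}_{\mathbb F_q}(W)$ define
$$
I_l=\{f: f\mathcal C\subseteq\mathcal C\},\qquad I_r=\{f:\mathcal Cf\subseteq\mathcal C\},
$$
$$
C=\{f: fu=uf\text{ for all }u\in\mathcal C\},\qquad Z=I_l\cap C.
$$
The *nuclear parameters* of $M$ are the $\mathbb F_q$-dimensions of $(M;I_l,I_r,C;Z)$. They do not depend on $X$, and they are the dimensions of the associated semifield, its three nuclei and its center [S2, Props. 4 and 5].

Let $\tau$ be the map $x\mapsto x^q$ on $\overline{\mathbb F}_q$. In Sections 1–3 we put $k=\mathbb F_{q^3}$ and $\pi=\tau^3$. For a monic irreducible cubic $\mathfrak p\in\mathbb F_q[T]$ with constant term $\mathfrak p_0$, let
$$
W=W_{\mathfrak p}=\ker\mathfrak p(\pi)\subset\overline{\mathbb F}_q .
$$
This is the torsion module $\phi[\mathfrak p]$ of [MP1]. Polynomials in $\tau$ with coefficients in $k$ act on $W$. They commute with $\pi$, so they are linear over $\mathbb F_{\mathfrak p}=\mathbb F_q[T]/(\mathfrak p)$, where $T$ acts as $\pi$.

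The main new result of [MP1] is the following.

**Theorem 1** (Micheli–Papikian [MP1, Theorem 5.5 and Proposition 5.6]). *Let $q$ be any prime power and $\mathfrak p$ any monic irreducible cubic over $\mathbb F_q$. Let $\beta,\kappa\in\mathbb F_q^\times$ satisfy $\beta\kappa^2=-\mathfrak p_0$, and put*
$$
g=(\tau+\beta)(\tau^4+\kappa)=\beta\kappa+\kappa\tau+\beta\tau^4+\tau^5 .
$$
*Then $M=M_{\beta,\kappa}=kg+k\tau^2+k\tau^3$ is a semifield code on $W$, with nuclear parameters $(9;3,1,3;1)$.*

### Previous proofs

We know of two proofs, both due to Micheli and Papikian.

The proof in [MP1] fixes an element $u\in M$ of degree five and studies its five-dimensional kernel in $\overline{\mathbb F}_q$. It has three steps.

1. A duality theorem for Drinfeld modules identifies the characteristic polynomial of $\pi$ on $\ker u$, up to a scalar, with the determinant of $u$ on an Anderson motive.
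2. Four coefficients of this determinant, taken over $k[T]$, are computed.
3. Two unknown eigenvalues are eliminated by combining the traces of $\pi$ and $\pi^{-1}$.

The nuclei are then found from the structure of $k\{\tau\}/(\mathfrak p(\pi))\cong\operatorname{Mat}_3(\mathbb F_{\mathfrak p})$ and a coordinate calculation in this algebra.

The sequel [MP2] proves the identification in step 1 directly, using the Smith normal form. It recovers the construction through a theory of "residual kernels" [MP2, Props. 3.1 and 3.3, Theorem 4.6(2)]. This approach still uses the polynomial determinant and the two traces.

### What is new

Section 2 is a complete proof of Theorem 1 that needs none of the three steps and quotes no result. We fix a vector of $W$ instead of an element of $M$, and we never leave $W$. Invertibility follows from the single identity (4). Both idealizers follow from the observation that $M\cap\tau M=k\tau^3$.

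The only preparation is the irreducibility of $\tau$ on $W$ and a norm relation. Both are standard in the theory of cyclic semifields [JJ, D, LS, S2], and we prove them in a few lines.

The remaining sections are complements and are not needed for Theorem 1. Section 3 answers the question in [MP1, Remark 5.8]. Section 4 gives short direct proofs for the other two constructions in [MP1], which produce previously known codes.

## 2. Proof of Theorem 1

Write $\lambda'=\lambda^q$ for $\lambda\in k$, so that $\lambda'''=\lambda$. Since $\mathfrak p_0\neq0$, the set $W$ consists of the roots of a separable polynomial of degree $q^9$. As $\pi$ is $k$-linear, $W$ is a $k$-space of dimension $3$. The map $\tau$ is a bijection of $W$ and satisfies $\tau(\lambda x)=\lambda'\,\tau x$.

**Lemma.**

(a) *The eigenvalues of $\pi$ on $W$ are the three roots of $\mathfrak p$. In particular, $\det_k\pi=-\mathfrak p_0$.*

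(b) *For every nonzero $x\in W$, the vectors $x,\tau x,\tau^2x$ form a $k$-basis of $W$.*

*Proof.* Let $U\ne0$ be a $\tau$-stable $k$-subspace of $W$. The polynomial $\mathfrak p$ annihilates $\pi$ and splits over $k$. So $\pi v=\theta v$ for some nonzero $v\in U$ and some root $\theta$ of $\mathfrak p$. Then $v,\tau v,\tau^2v\in U$ are eigenvectors of $\pi$ with the distinct eigenvalues $\theta,\theta',\theta''$. This proves (a) and shows that $U=W$.

If $x,\tau x,\tau^2x$ were dependent, then $kx+k\tau x$ would be a proper nonzero $\tau$-stable subspace. This proves (b). ∎

### Invertibility

Fix $0\neq x\in W$ and put $x_i=\tau^ix$. We show that $gx,x_2,x_3$ are independent over $k$. Then no nontrivial $k$-combination of $g,\tau^2,\tau^3$ kills a nonzero vector, so $M$ is a semifield code of dimension $9$ over $\mathbb F_q$.

By the Lemma there are $a,b,c\in k$ satisfying the first relation below. The other two follow by applying $\tau$:
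$$
\begin{aligned}
x_3&=a\,x_0+b\,x_1+c\,x_2,\\
x_4&=a'x_1+b'x_2+c'x_3,\\
x_5&=a''x_2+b''x_3+c''x_4 .
\end{aligned}\tag{1}
$$
Hence
$$
x_3\wedge x_4\wedge x_5=a''\,x_2\wedge x_3\wedge x_4=a''a'\,x_1\wedge x_2\wedge x_3=a''a'a\;x_0\wedge x_1\wedge x_2 .
$$
Since $\pi x_i=x_{i+3}$, this says that
$$
aa'a''=\det\pi=\beta\kappa^2. \tag{2}
$$

Modulo $kx_2+kx_3$, the relations (1) read $ax_0\equiv-bx_1$, $\;x_4\equiv a'x_1$ and $x_5\equiv a'c''x_1$. Using (2), we get
$$
\kappa\,gx=aa'a''x_0+\kappa^2x_1+\beta\kappa x_4+\kappa x_5\equiv\Delta\,x_1, \tag{3}
$$
where
$$
\Delta=-a'a''b+\kappa^2+\beta\kappa a'+\kappa a'c''.
$$
The vectors $x_1,x_2,x_3$ form a basis by the Lemma, so it remains to show that $\Delta\ne0$.

Consider the nonzero vector
$$
y=\beta\kappa\,x_0+(\kappa+a'c'')\,x_1-a'x_2 .
$$
By the first relation in (1),
$$
\begin{aligned}
\tau y&=\beta\kappa\,x_1+(\kappa+a''c)\,x_2-a''x_3\\
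&=-aa''x_0+(\beta\kappa-a''b)\,x_1+\kappa\,x_2 .
\end{aligned}
$$
In $\kappa y+a'\tau y$ the $x_2$-terms cancel, and so do the $x_0$-terms by (2). What remains is
$$
\boxed{\ \kappa\,y+a'\,\tau y=\Delta\,x_1.\ } \tag{4}
$$
By the Lemma, $y$ and $\tau y$ are independent. Since $\kappa\neq 0$, the left side of (4) is nonzero. Hence $\Delta\neq0$.

### Nuclear parameters

Take $\mathcal C=M\tau^{-2}$, which contains $k$ and $\tau$. Then $I_l=\{f:fM\subseteq M\}$, and $I_r$ is conjugate by $\tau^2$ to $\{f:Mf\subseteq M\}$.

A nonzero polynomial in $\tau$ of degree at most $8$ has at most $q^8$ roots, so it cannot vanish on $W$. We may therefore compare coefficients in these degrees. We have
$$
\tau M=M\tau=k\,\tau g+k\tau^3+k\tau^4 .
$$
The five maps $g,\tau g,\tau^2,\tau^3,\tau^4$ are independent over $k$, because only $g$ has a constant term and only $\tau g$ has a $\tau^6$-term. Thus
$$
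M\cap\tau M=M\cap M\tau=k\tau^3. \tag{5}
$$

*Left idealizer.* If $fM\subseteq M$, then $f\tau^3=(f\tau^2)\tau$ lies in $M\cap M\tau$, so $f\in k$ by (5). Since $kM=M$, we get $I_l=k$.

*Right idealizer.* If $Mf\subseteq M$, then $\tau^3f=\tau(\tau^2f)$ lies in $M\cap\tau M$, so $f=\lambda\in k$ by (5). Now $g\lambda=\beta\kappa\lambda+\kappa\lambda'\tau+\cdots$ lies in $M$, which forces $\lambda'=\lambda$. So $I_r=\mathbb F_q$.

*Centralizer.* An element $f\in C$ is $k$-linear and commutes with $\tau$. Let $v$ be an eigenvector of $\pi$. Then $f(v)\in kv$ by part (a) of the Lemma, and $f(v)$ determines $f$ by part (b). So $|C|\le q^3$. Since $C\supseteq\mathbb F_{\mathfrak p}$, we get $C=\mathbb F_{\mathfrak p}$.

*Center.* An element of $k$ commutes with $\tau$ only if it lies in $\mathbb F_q$. So $Z=\mathbb F_q$.

The nuclear parameters are therefore $(9;3,1,3;1)$. This completes the proof of Theorem 1. ∎

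**Remark.** The vector $y$ comes from looking for a $\tau$-invariant line. Normalize its $x_2$-coordinate to be $-a'$. Requiring the $x_0$- and $x_2$-coordinates of $\kappa y+a'\tau y$ to vanish then determines $y$.

## 3. The second family is contained in the first

Suppose that $\mathfrak p=T^3-T^2+\mathfrak p_1T+\mathfrak p_0$. By a separate argument, [MP1, Prop. 5.7] shows that
$$
M^*=k+k(\tau-\tau^2)+k(\tau^3-\tau^4)
$$
is also a semifield code on $W_{\mathfrak p}$ with nuclear parameters $(9;3,1,3;1)$. For $q=2,3$, a computer search showed that $M^*$ is equivalent to a code of Theorem 1 for another prime. Whether this holds for every $q$ is left open in [MP1, Remark 5.8]. The next theorem gives an explicit equivalence. Since equivalence preserves semifield codes and their nuclear parameters, it also reproves [MP1, Prop. 5.7].

**Theorem 2.** *Let $\mathfrak p=T^3-T^2+\mathfrak p_1T+\mathfrak p_0$ be irreducible over $\mathbb F_q$, let $\theta$ be a root of $\mathfrak p$, and let $\mathfrak q$ be the minimal polynomial of $\theta^{-2}$ over $\mathbb F_q$. Put $\kappa=-1/\mathfrak p_0$. Then $M^*$ on $W_{\mathfrak p}$ is equivalent to the code $M_{1,\kappa}$ of Theorem 1 on $W_{\mathfrak q}$. That is, $M^*=A\,M_{1,\kappa}\,B$ for some $\mathbb F_q$-linear isomorphisms $A$ and $B$.*

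*Proof.* Since $\theta$ has degree $3$, we have $\theta^2\notin\mathbb F_q$, so $\mathfrak q$ is a cubic. Also $-\mathfrak q(0)=(\theta\theta'\theta'')^{-2}=\kappa^2$. Hence Theorem 1 applies to $\mathfrak q$ with the parameters $(1,\kappa)$.

By the Lemma, choose nonzero $v\in W_{\mathfrak p}$ and $w\in W_{\mathfrak q}$ with $\pi v=\theta v$ and $\pi w=\theta^{-2}w$. On $W_{\mathfrak p}$, the map $S=\tau^{-2}=\tau\pi^{-1}$ satisfies
$$
S(\lambda x)=\lambda'Sx,\qquad S^iv\in k^\times\tau^iv,\qquad S^3v=\theta^{-2}v.
$$
So $J(\tau^iw)=S^iv$ for $i=0,1,2$ defines a $k$-linear isomorphism $J\colon W_{\mathfrak q}\to W_{\mathfrak p}$ with $J\tau=SJ$. Therefore
$$
JM_{1,\kappa}J^{-1}=k\,(\tau^{-2}+1)(\tau^{-8}+\kappa)+k\tau^{-4}+k\tau^{-6}.
$$
Multiply on the right by $\tau^7(1-\tau)$, which is invertible by part (b) of the Lemma. The result is
$$
k\,\tau^{-3}(1-\tau)(1+\tau^2)(\tau^8-\mathfrak p_0)+k(\tau^3-\tau^4)+k(\tau-\tau^2). \tag{6}
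$$
Expanding both sides verifies the identity
$$
(1-\tau)(1+\tau^2)(\tau^8-\mathfrak p_0)+(1-\tau+\tau^2)\,\mathfrak p(\tau^3)
=\tau^3\bigl(\mathfrak p(1)-\mathfrak p_1(\tau-\tau^2)-(\tau^3-\tau^4)\bigr)
$$
in $\mathbb F_q[\tau]$. Since $\mathfrak p(\tau^3)=0$ on $W_{\mathfrak p}$ and $\mathfrak p(1)\ne0$, the space (6) equals $M^*$. ∎

For $q=2$ and $\mathfrak p=T^3+T^2+1$ this gives $\mathfrak q=T^3+T+1$, in agreement with the computation in [MP1].

## 4. The other two constructions

The duality theorem is used in [MP1] for two further constructions. Neither needs it.

### Sheekey's codes

Let $k=\mathbb F_{q^n}$ and $\pi=\tau^n$. Let $\mathfrak p\ne T$ be monic and irreducible of degree $d$ over $\mathbb F_q$. Then $W=\ker\mathfrak p(\pi)$ has $q^{nd}$ elements, so it has dimension $n$ over $\mathbb F_{\mathfrak p}$. Let $\eta\in k$ and $\rho\in\operatorname{Aut}(k)$, and let $\mathbb F_{q_0}$ be the subfield of $\mathbb F_q$ fixed by $\rho$.

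**Theorem 3** ([S2, Theorem 7], in the form of [MP1, Theorem 4.7]). *Let $1\le m\le n$, $s=dm$ and $\varepsilon=(-1)^{s(n-1)}\mathfrak p_0^m$. Assume that*
$$
N_{k/\mathbb F_{q_0}}(\eta)\,N_{\mathbb F_q/\mathbb F_{q_0}}(\varepsilon)\ne1.
$$
*Then every nonzero $u=\sum_{i=0}^su_i\tau^i$ with $u_i\in k$ and $u_s=\eta\rho(u_0)$ has $\mathbb F_{\mathfrak p}$-rank at least $n-m+1$ on $W$. Together with $0$, these maps form an $\mathbb F_{q_0}$-linear maximum rank distance code.*

The proof is the Moore determinant argument familiar from the case $\mathfrak p=T-1$ (see [GQ, S1]). We claim no novelty for the idea.

*Proof.* Suppose that $u$ has smaller rank. Then $V=W\cap\ker u$ has at least $q^s$ elements. Counting roots gives $|V|=q^s$ and $u_s\ne0$, hence $u_0\neq0$. So $V$ has dimension $m$ over $\mathbb F_{\mathfrak p}$, and $\det_{\mathbb F_q}(\pi|_V)=(-1)^s\mathfrak p_0^m$.

Take an $\mathbb F_q$-basis $v_0,\dots,v_{s-1}$ of $V$ and put $\delta=\det(v_i^{q^j})_{0\le i,j<s}$. Then $\delta\ne0$, because no nonzero polynomial of degree at most $q^{s-1}$ vanishes on $V$. Using $u(v_i)=0$ in the last column of the determinant $\delta^q$ gives $\delta^q=(-1)^s(u_0/u_s)\delta$. Iterating,
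$$
\delta^{q^n}=(-1)^{sn}N_{k/\mathbb F_q}(u_0/u_s)\,\delta .
$$
But $\delta^{q^n}$ is the same determinant formed from the basis $(\pi v_i)$, so it equals $\det(\pi|_V)\,\delta$. Thus $N_{k/\mathbb F_q}(u_0/u_s)=\varepsilon$.

Now take norms down to $\mathbb F_{q_0}$, where $u_0$ and $\rho(u_0)$ have the same norm. We get $N_{k/\mathbb F_{q_0}}(\eta)^{-1}=N_{\mathbb F_q/\mathbb F_{q_0}}(\varepsilon)$, a contradiction. Finally, the code has $|\mathbb F_{\mathfrak p}|^{nm}$ elements, which is the Singleton bound for distance $n-m+1$. ∎

### Codes from other Drinfeld modules

Let $\ell,s,r\ge1$, and put $e=\gcd(\ell,s)$, $z=\tau^s$ and $\pi=\tau^{\operatorname{lcm}(\ell,s)}$. Let
$$
\phi_T=\sum_{i=0}^ra_i\tau^{\ell i},\qquad a_i\in\mathbb F_{q^s},\quad a_r\ne0 .
$$
Let $\mathfrak p\in\mathbb F_q[T]$ be monic and irreducible of degree $d$, with $\mathfrak p(a_0)\ne0$. Then $W=\ker\mathfrak p(\phi_T)$ is a $z$-stable $\mathbb F_{q^\ell}$-space of dimension $rd$. The field $\mathbb F_{\mathfrak p}$ now acts on $W$ through $T\mapsto\phi_T$.

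**Theorem 4** ([MP1, Theorem 6.8]). *Suppose that $\pi|_W$ is annihilated by a monic irreducible $\mu\in\mathbb F_{\mathfrak p}[X]$ of degree $re$, and that $\mu(0)$ generates $\mathbb F_{\mathfrak p}$ over $\mathbb F_q$. Then $\sum_{i=0}^{rd-1}\mathbb F_{q^\ell}\,z^i$ is a semifield code on $W$.*

In [MP1], $\mu$ is the reduction modulo $\mathfrak p$ of the minimal polynomial of $\pi$ over $\mathbb F_q(\phi_T)$.

*Proof.* Let $\theta$ be a root of $\mu$. All roots of $\mu$ are powers of $\theta$, so $\mathbb F_q(\theta)$ contains $\mu(0)$ and hence $\mathbb F_{\mathfrak p}$. The minimal polynomial $h$ of $\theta$ over $\mathbb F_q$ therefore has degree $red$. Since $\mu$ divides $h$, we have $h(\pi)=0$ on $W$.

Let $U\neq0$ be a $z$-stable $\mathbb F_{q^\ell}$-subspace of $W$. The map $\pi$ is $\mathbb F_{q^\ell}$-linear and is a power of $z$, so it acts on $U$. Applying $z$ to a basis of $U$ raises the matrix entries of $\pi|_U$ to the power $q^s$. So the characteristic polynomial of $\pi|_U$ has coefficients in $\mathbb F_{q^\ell}\cap\mathbb F_{q^s}=\mathbb F_{q^e}$. Its roots are roots of $h$, and these have degree $rd$ over $\mathbb F_{q^e}$. Hence $\dim U\ge rd$, that is, $U=W$.

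For $0\neq x\in W$, a dependence among $x,zx,\dots,z^{rd-1}x$ would give a proper nonzero $z$-stable subspace. So these vectors are independent over $\mathbb F_{q^\ell}$, which proves the theorem. ∎

The existence of primes satisfying this hypothesis is a separate statement, proved under further assumptions in [MP1, Theorem 6.11] by the Chebotarev density theorem. We do not reprove it.
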